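\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\LU}{\boldsymbol L,\boldsymbol U}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp bounds for Grushin pseudo-multipliers]{Sharp $L^2$-bounds for pseudo-multipliers associated to the Grushin operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Calder\'on--Vaillancourt theorem for the joint functional calculus of the Grushin operator in the classes $\cS^0_{\rho,\rho}$, $0\le\rho<1$, as conjectured by Bagchi and Garg. More generally, for all $\rho,\delta\in[0,1]$ we determine exactly which classes $\cS^\sigma_{\rho,\delta}$ give $L^2$-bounded operators, endpoints included. For pseudo-multipliers of the Grushin operator alone we find the exact range of classes and the least number of derivatives. The latter bounds come from a dimension-free theorem for operators with finite speed of propagation.
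\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pseudo-differential operators}
H\"ormander's class $S^\sigma_{\rho,\delta}$ consists of the functions on $\R^n\times\R^n$ with
$|\partial_x^\beta\partial_\xi^\alpha m(x,\xi)|\lesssim_{\alpha,\beta}(1+|\xi|)^{\sigma-\rho|\alpha|+\delta|\beta|}$.
The $L^2$ theory of the associated operators $m(x,D)$ is complete.

\begin{thm}[Calder\'on--Vaillancourt \cite{CV}, H\"ormander \cite{Hor}, Hounie \cite{Hou}]
Let $0\le\rho\le1$ and $0\le\delta<1$. All symbols in $S^\sigma_{\rho,\delta}$ give bounded operators on $L^2(\R^n)$ if and only if $\sigma\le-n(\delta-\rho)_+/2$.
\end{thm}

For $\delta=1$ the endpoint fails \cite{Ching,Rod}. For $S^0_{\rho,\rho}$ it is enough to have slightly more than $n/2$ derivatives in each of $x$ and $\xi$; see \cite{Cordes,CM,Miy}.

Replacing the Fourier transform by the spectral resolution of a self-adjoint operator leads to pseudo-multipliers. For the Hermite operator they are studied in \cite{Epp,BT,LN,Ly}. For general operators, classes of type $(1,\delta)$ are treated in \cite{BF,GN}. The work closest to ours is that of Bagchi and Garg \cite{BG}, who considered $\rho<1$ for the Hermite and Grushin operators. It was continued in \cite{BBGG1,BBGG2}. We describe our results first for a general operator, then for the Grushin operator, and finally for its joint functional calculus.

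\subsection{Pseudo-multipliers and finite speed of propagation}
Let $(\mathcal M,d)$ be a metric space with a $\sigma$-finite Borel measure. Let $\cL\ge0$ be self-adjoint on $L^2(\mathcal M)$, and assume that for Borel sets $F,F'$,
\begin{equation}\label{FS}
\one_F\cos(t\sqrt\cL)\one_{F'}=0\qquad\text{whenever } d(F,F')>|t|.
\end{equation}
This holds for Schr\"odinger operators with non-negative locally integrable potentials \cite{CS}, and for Grushin-type operators with their control distances \cite{RS}. On functions with bounded spectrum we define $m(x,\sqrt\cL)$ as the limit of the Riemann sums $\sum_Im(x,\inf I)\one_I(\sqrt\cL)$ along the partitions specified in Section \ref{sec:single}. For the Hermite and Grushin operators this agrees with the definition by spectral expansions, by dominated convergence. Put
\[
[a]_s=\sup_{x\ne y}\frac{|a(x)-a(y)|}{d(x,y)^s},\qquad \|a\|_{s,\eta}=\sup|a|+(1+\eta)^{-\delta s}[a]_s .
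\]

\begin{thm}\label{thm:general}
Assume \eqref{FS}. Let $\rho,\delta\in[0,1]$ and $s,s'\in(\frac12,1]$. Let $\sigma\le-(\delta-\rho)_+/2$, with strict inequality if $\delta=1$. Suppose that for $\eta\ge0$ and $0<u\le(1+\eta)^\rho$,
\[
\|m(\cdot,\eta)\|_{s,\eta}\le(1+\eta)^\sigma,\qquad
\|m(\cdot,\eta+u)-m(\cdot,\eta)\|_{s,\eta}\le(1+\eta)^{\sigma-\rho s'}u^{s'} .
\]
Then $m(x,\sqrt\cL)$ is bounded on $L^2(\mathcal M)$, with a bound depending only on $\sigma,\rho,\delta,s,s'$.
\end{thm}

Neither doubling nor pointwise heat kernel bounds are assumed. The theorem contains the Hermite theorem of \cite{BG}. It also covers the Grushin operators $-\Delta_{x'}-|x'|^{2k}\Delta_{x''}$ of higher step, for which a Calder\'on--Vaillancourt theorem is noted as unknown in \cite{BBGG2}.

\subsection{Grushin pseudo-multipliers}
Write $x=(x',x'')\in\R^{n_1}\times\R^{n_2}$, $X_j=\partial_{x_j'}$ and $X_{j,q}=x_j'\partial_{x_q''}$. The Grushin operator $G=-\Delta_{x'}-|x'|^2\Delta_{x''}$ is minus the sum of the squares of these fields. We denote by $X^\Gamma$ a product of $|\Gamma|$ of them. The class $\cS^\sigma_{\rho,\delta}(\sqrt G)$ consists of the smooth functions on $\R^{n_1+n_2}\times[0,\infty)$ for which all the seminorms
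\[
\|m\|_{\cS^{\sigma,N}_{\rho,\delta}}=\sup_{|\Gamma|+l\le N}\ \sup_{x,\eta}\ (1+\eta)^{-\sigma+\rho l-\delta|\Gamma|}\,|X^\Gamma\partial_\eta^lm(x,\eta)|
\]
are finite. Bagchi and Garg proved $L^2$-boundedness for $\sigma=0$ and $\delta<\rho$, with an unspecified $N$ depending on $n_1,n_2,\rho,\delta$. They left open both the case $\delta=\rho$ and the sharp value of $N$.

\begin{thm}\label{thm:G}
Let $\rho,\delta\in[0,1]$.
\begin{enumerate}
\item All symbols in $\cS^\sigma_{\rho,\delta}(\sqrt G)$ give $L^2$-bounded operators if and only if $\sigma\le-(\delta-\rho)_+/2$, with strict inequality when $\delta=1$.
\item The least $N$ for which $\|m(x,\sqrt G)\|_{op}\lesssim\|m\|_{\cS^{0,N}_{\rho,\delta}}$ is $N=1$ if $\delta<\rho$, and $N=2$ if $\delta=\rho<1$.
\item For $\cL=G$, $\sigma=0$ and $\delta=\rho<1$, Theorem \ref{thm:general} is false both for $(s,s')=(\frac12,1)$ and for $(s,s')=(1,\frac12)$.
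\end{enumerate}
\end{thm}

Parts (1) and (2) also hold for the classes $\cS^\sigma_{\rho,\delta}(G)$ of \cite{BG}. Indeed $m(x,\eta)\mapsto m(x,\eta^2)$ maps those classes into the present ones, and our counterexamples vanish near $\eta=0$.

\subsection{Pseudo-multipliers for the joint functional calculus}
The operators $L_j=-X_j^2-\sum_qX_{j,q}^2$ and $U_q=-i\partial_{x_q''}$ are essentially self-adjoint on $C_c^\infty$ and commute strongly \cite{MS}. Let $\widehat f(x',\kappa)$ be the Fourier transform of $f$ in $x''$, and let $\Phi_\mu^\lambda$ ($\mu\in\N^{n_1}$, $\lambda>0$) be the scaled Hermite functions. With $\tilde1=(1,\dots,1)$, one defines
\[
m(x,\LU)f(x)=\frac1{(2\pi)^{n_2}}\int e^{i\kappa\cdot x''}\sum_\mu m\big(x,(2\mu+\tilde1)|\kappa|,\kappa\big)\big(\widehat f(\cdot,\kappa),\Phi_\mu^{|\kappa|}\big)\Phi_\mu^{|\kappa|}(x')\,d\kappa .
\]
Here $f$ lies in the dense class $\mathcal E$ of functions whose coefficients $(\widehat f(\cdot,\kappa),\Phi_\mu^{|\kappa|})$ are bounded and compactly supported in $(\mu,\kappa)$. Write $\zeta=(\tau,\kappa)$. The class $\cS^\sigma_{\rho,\delta}(\LU)$ of \cite{BG} consists of the smooth functions on $\R^{n_1+n_2}\times[0,\infty)^{n_1}\times(\R^{n_2}\setminus\{0\})$ with
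\[
|X^\Gamma\partial_\zeta^\alpha m(x,\zeta)|\lesssim_{\Gamma,\alpha}(1+|\tau|+|\kappa|)^{\frac12(\sigma-(1+\rho)|\alpha|+\delta|\Gamma|)} .
\]
For $\sigma=0$, boundedness is proved in \cite[Theorem 1.10]{BG} when $\delta<\rho$. For $\delta=\rho<1$ it is proved there under the extra assumption that $m$ vanishes to high order at $\kappa=0$. The following theorem is Conjecture 1.14 of that paper.

\begin{thm}\label{thm:conj}
If $0\le\rho<1$ and $m\in\cS^0_{\rho,\rho}(\LU)$, then $m(x,\LU)$ extends to a bounded operator on $L^2(\R^{n_1+n_2})$.
\end{thm}

We can in fact decide every class. Let $\theta=(\delta-\rho)/(1-\rho)$ if $\delta>\rho$, and $\theta=0$ otherwise. Put $\theta_0=n_1/(n_1+1)$ and
\begin{gather*}
\gamma_1=n_1\theta,\qquad \gamma_2=n_1\theta+n_2(\theta-\theta_0),\qquad \gamma_3=n_2(2\theta-1)+\min\{\theta_0,2-2\theta\},\\
\gamma=\max\{\gamma_1,\gamma_2,\gamma_3\},\qquad \sigma_c=-\tfrac12(1-\rho)\gamma .
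\end{gather*}

\begin{thm}\label{thm:joint}
Let $\rho,\delta\in[0,1]$. The statement that all symbols in $\cS^\sigma_{\rho,\delta}(\LU)$ give $L^2$-bounded operators is true for $\sigma<\sigma_c$ and false for $\sigma>\sigma_c$. For $\sigma=\sigma_c$ it is false precisely in the following cases:
\begin{enumerate}
\item[(a)] $\rho=\delta=1$;
\item[(b)] $n_2=n_1+1$ and $\rho<\delta=1$;
\item[(c)] $n_2=n_1$, $\delta<1$, $\theta\ge\theta_0$ and $\theta>\frac12$.
\end{enumerate}
\end{thm}

If $\theta\le\frac12$, that is, if $2\delta\le1+\rho$, then $\gamma=\gamma_1$ and $\sigma_c=-n_1(\delta-\rho)_+/2$. For larger $\delta$, the fact that the joint spectrum is a union of cones over a lattice can change the exponent. Unlike on $\R^n$, the endpoint holds for $\rho<\delta=1$ whenever $n_2\ne n_1+1$. In all positive cases the operator norm is controlled by finitely many seminorms. We do not determine the least number of derivatives for the joint calculus.

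\subsection{Methodology of the proof}
We use no kernel estimates, and so the singularity at $\kappa=0$ met in \cite{BG} does not arise. In the spirit of the elementary symbols of \cite{CM}, we reduce to sums $\sum a_Q(x)E(Q)$, where $E(Q)$ are spectral projections. We then measure how far multiplication by $a_Q$ moves the spectrum.

Any decay of order greater than $\frac12$ is square summable in one spectral variable, so one commutator for each variable is enough. For the joint calculus the commutators can be combined, because the fields that make up different $L_j$ commute. When $2\delta>1+\rho$ we also decompose in $|x'|$ and $|\kappa|$. The lower bounds adapt the oscillating symbols of \cite{Ching,Hor,Rod}. The bounds $\gamma_2$ and $\gamma_3$ need in addition the Liouville--Green approximation and a lattice point count.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects basic lemmas. Section \ref{sec:single} proves Theorem \ref{thm:general} and the positive part of Theorem \ref{thm:G}. Theorem \ref{thm:conj} is proved in Section \ref{sec:conj}, and the positive part of Theorem \ref{thm:joint} in Section \ref{sec:upper}. All counterexamples are in Section \ref{sec:sharp}.

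\subsection{Notations and parameters}
\begin{itemize}
\item $\N=\{0,1,\dots\}$, and $R$ always belongs to $\{1,2,4,\dots\}$.
\item $A\lesssim B$ means $A\le CB$ with $C$ independent of $R$ and of the other scales. $A\sim B$ means $A\lesssim B\lesssim A$.
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $|\tau|_1=\sum_j|\tau_j|$.
\item $\Delta(y)=\min\{y,1/y\}$ for $y>0$.
\item From Section \ref{sec:conj} on, $h=R^{1+\rho}$, $b=R^\delta$ and $P=R^2/h=R^{1-\rho}$. When $\delta>\rho$ we also use
\[
V_0=P^{\theta-\theta_0},\qquad V_1=b^2/h=P^{2\theta-1},\qquad Z_0=P^{1-\theta_0}.
\]
\end{itemize}

\section{Preliminaries and basic results}\label{sec:prelim}

\subsection{Derivatives along the Grushin fields}
For $b\ge1$ we say that a function $a$ is \emph{of type $b$} if
\begin{equation}\label{type}
|\partial_{x'}^\alpha\partial_{x''}^\beta a(x)|\lesssim_{\alpha,\beta}b^{|\alpha|}\Big(\frac b{b^{-1}+|x'|}\Big)^{|\beta|}\qquad\text{for all }\alpha,\beta .
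\end{equation}
For families of functions the constants are understood to be uniform.

\begin{lem}\label{lem:type}
A function $a$ is of type $b$ if and only if $|X^\Gamma a|\lesssim_\Gamma b^{|\Gamma|}$ for all $\Gamma$. It makes no difference whether one allows all products $X^\Gamma$ or only those in which the $X_j$ stand to the left of the $X_{j,q}$.
\end{lem}

\begin{proof}
By the dilation $x\mapsto(bx',b^2x'')$ we may take $b=1$. Any product $X^\Gamma$ is a linear combination of operators $x'^{\alpha'}\partial_{x'}^\alpha\partial_{x''}^\beta$ with $|\alpha'|\le|\beta|$. So \eqref{type} bounds all of them.

Conversely, let $u=\partial_{x''}^\beta a$ and $p=|\beta|\ge1$. The ordered products bound all $x'$-derivatives of $v=(x_j')^pu$, for each $j$. Dividing by $(x_j')^p$ gives $|\partial_{x'}^\alpha u|\lesssim|x_j'|^{-p}$ for $|x_j'|\ge1$. Taylor's formula
\[
u=\frac1{(p-1)!}\int_0^1(1-t)^{p-1}(\partial_{x_j'}^pv)(\dots,tx_j',\dots)\,dt
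\]
gives $|\partial_{x'}^\alpha u|\lesssim1$ everywhere.
\end{proof}

\subsection{Hermite functions}
Let $u_\mu^\lambda$, $\mu\in\N$, be the real normalised eigenfunctions of $H_\lambda=-\partial_y^2+\lambda^2y^2$ on $\R$, with eigenvalues $\tau_\mu=(2\mu+1)\lambda$. The $\Phi_\mu^\lambda$ are their tensor products. The next lemma is the classical Liouville--Green approximation.

\begin{lem}\label{lem:WKB}
Let $u=u_\mu^\lambda$, $\tau=\tau_\mu$, $p(y)=(\tau-\lambda^2y^2)^{1/2}$ and $S(y)=\int_0^yp$. For $|y|\le\sqrt\tau/(2\lambda)$ we have $u^2+\tau^{-1}(u')^2\lesssim\lambda/\sqrt\tau$. If $\mu$ is even, then $u(0)^2\sim\lambda/\sqrt\tau$, and in the same range
\[
u(y)=u(0)\big(\cos S(y)+O(\lambda^2y^2/\tau)\big).
\]
\end{lem}

\begin{proof}
Put $w=pu+iu'$. The values $u_{2k}^1(0)^2=\pi^{-1/2}4^{-k}\binom{2k}k$ and $(u^1_{2k+1})'(0)^2=(4k+2)u_{2k}^1(0)^2$ give $|w(0)|^2\sim\lambda\sqrt\tau$. Since $u''=-p^2u$, we have $(we^{iS})'=p'ue^{iS}$, and $|p'u|\le|p'/p|\,|w|$. By Gronwall's inequality,
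\[
|w(y)e^{iS(y)}-w(0)|\le|w(0)|\,(p(0)/p(y)-1)\lesssim|w(0)|\lambda^2y^2/\tau .
\]
All the claims follow, since $pu=\operatorname{Re}w$, and $w(0)=\sqrt\tau\,u(0)$ for even $\mu$.
\end{proof}

Given $r>0$, let $\nu_\lambda$ be the measure with mass $\min\{1,r\lambda/\sqrt{\tau_\mu}\}$ at each point $\tau_\mu$.

\begin{lem}\label{lem:nu}
Let $I\subset[0,\eta^2]$ be an interval, and let $D$ be one of the operators $1$, $\eta^{-1}\partial_y$, $\eta^{-1}\lambda y$. Then $\|D\one_I(H_\lambda)\|\le1$ and $\|\one_{|y|\le2r}D\one_I(H_\lambda)\|^2\lesssim\nu_\lambda(I)$. Moreover, for $0\le\alpha<\beta$,
\begin{equation}\label{nu}
\nu_\lambda([\alpha^2,\beta^2])\lesssim r(\beta-\alpha)+\min\{1,r\lambda/\beta\}.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from $\|u'\|^2+\|\lambda yu\|^2=(H_\lambda u,u)$. Together with Lemma \ref{lem:WKB} it gives $\|\one_{|y|\le2r}Du_\mu^\lambda\|^2\lesssim\min\{1,r\lambda/\sqrt{\tau_\mu}\}$ for $\tau_\mu\in I$. Summing over $\mu$ bounds the Hilbert--Schmidt norm, and this proves the second bound.

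Since $\lambda/\sqrt{\tau_\mu}\lesssim\sqrt{\tau_{\mu+1}}-\sqrt{\tau_\mu}$, the atoms in $[\alpha^2,\beta^2]$ other than the last have total mass $O(r(\beta-\alpha))$. The last one, $\tau_\mu$ say, has mass $O(\min\{1,r\lambda/\beta\})$ if $\sqrt{\tau_\mu}\ge\beta/2$. Otherwise its mass is at most $r\sqrt{\tau_\mu}\le r(\beta-\alpha)$.
\end{proof}

\subsection{Commutators and dyadic sums}
The following argument is standard in coarse geometry; compare \cite{ST}.

\begin{lem}\label{lem:comm}
Under \eqref{FS}, $\|[a,\cos(t\sqrt\cL)]\|\le8|t|^s[a]_s$ for every bounded function $a$.
\end{lem}

\begin{proof}
Let $a$ be real, $\omega>|t|^s[a]_s$ and $T=\cos(t\sqrt\cL)$. Put $F_j=\{j\omega\le a<(j+1)\omega\}$ and $a_0=\omega\sum_jj\one_{F_j}$. Then $\|[a-a_0,T]\|\le2\omega$. If $|i-j|\ge2$, then $d(F_i,F_j)>|t|$. Hence
\[
[a_0,T]=\omega\sum_j(\one_{F_{j+1}}-\one_{F_{j-1}})T\one_{F_j},
\]
which has norm at most $2\omega$. For complex $a$, treat the real and imaginary parts separately.
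\end{proof}

Given a self-adjoint operator $\mathcal A\ge1$, put $E_R=\one_{[R,2R)}(\mathcal A)$ and $\widetilde E_R=\one_{[R/2,4R]}(\mathcal A)$. The intervals $[R/2,4R]$ have bounded overlap. So for any finite family of operators with $T_R=T_RE_R$,
\begin{equation}\label{sum}
\Big\|\sum_RT_R\Big\|\lesssim\sup_R\|T_R\|+\sum_R\|(1-\widetilde E_R)T_R\| .
\end{equation}

\section{\texorpdfstring{$L^2$}{L2}-boundedness in the case of a single operator}\label{sec:single}

In this section $E$ is the spectral measure of $\sqrt\cL$, and $\mathcal A=1+\sqrt\cL$.

\begin{lem}\label{lem:block}
Let $\frac12<s\le1$. Divide $[R-1,2R-1)$ into intervals $I$ of equal length $\ell$. Suppose that $\sup|a_I|\le A$ and $[a_I]_s\le Ab^s$ for some $b>0$. Then $T=\sum_Ia_IE(I)$ satisfies
\[
\|T\|\lesssim A\Big(1+\frac{\min\{b,R\}}\ell\Big)^{1/2},\qquad
\|(1-\widetilde E_R)T\|\lesssim A\Big(\frac R\ell\Big)^{1/2}\min\Big\{1,\frac bR\Big\}^s .
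\]
\end{lem}

\begin{proof}
For $y\ge\ell/2$ let $F_{I,y}=\{\eta\ge0:\dist(\eta,I)\ge y\}$. We claim that
\begin{equation}\label{off}
\|E(F_{I,y})a_IE(I)\|\lesssim A\min\{1,b/y\}^s .
\end{equation}
Take $\phi_0$ equal to $1$ on $I$ and supported in its open $y$-neighbourhood, with $|\phi_0^{(k)}|\lesssim y^{-k}$. The even function $\phi(\eta)=\phi_0(\eta)+\phi_0(-\eta)-\phi_0(\eta)\phi_0(-\eta)$ equals $1$ on $I$ and $0$ on $F_{I,y}$. Also $|\widehat\phi(t)|\lesssim y(1+y|t|)^{-3}$. The operator in \eqref{off} equals $E(F_{I,y})[a_I,\phi(\sqrt\cL)]E(I)$. By Fourier inversion and Lemma \ref{lem:comm}, its norm is at most a constant times $[a_I]_s\int|\widehat\phi(t)||t|^sdt\lesssim A(b/y)^s$. The bound $A$ is trivial, so \eqref{off} holds.

Let $S_{I,0}=[0,\infty)\setminus F_{I,\ell}$, and $S_{I,k}=F_{I,2^{k-1}\ell}\setminus F_{I,2^k\ell}$ for $k\ge1$. For fixed $k$, a point lies in $O(2^k)$ of these sets. Hence
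\[
\Big\|\sum_IE(S_{I,k})a_IE(I)f\Big\|^2\lesssim2^k\sum_I\|E(S_{I,k})a_IE(I)f\|^2 .
\]
By \eqref{off} and $s>\frac12$,
\[
\|T\|\lesssim A+A\sum_{k\ge1}2^{k/2}\min\{1,2^{-k}b/\ell\}^s\lesssim A(1+b/\ell)^{1/2}.
\]
The Cauchy--Schwarz inequality over the $R/\ell$ intervals gives $\|T\|\le A(R/\ell)^{1/2}$. The same argument, with \eqref{off} for $y=R/2$, gives the last estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $p\in\N$, divide each $[R-1,2R-1)$ into $2^p\lceil R^{1-\rho}\rceil$ equal intervals $I$. Their length is $\ell\sim2^{-p}R^\rho$. Put $m_p(x,\eta)=m(x,\inf I)$ for $\eta\in I$, and $m_{-1}=0$. The operators $T_{R,p}=(m_p-m_{p-1})(x,\sqrt\cL)E_R$ satisfy the assumptions of Lemma \ref{lem:block} with $A\sim R^\sigma2^{-ps'}$ and $b=R^\delta$. Therefore
\begin{align*}
\|T_{R,p}\|&\lesssim2^{-p(s'-1/2)}R^{\sigma+(\delta-\rho)_+/2},\\
\|(1-\widetilde E_R)T_{R,p}\|&\lesssim2^{-p(s'-1/2)}R^{\sigma+(\delta-\rho)/2-(1-\delta)(s-1/2)} .
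\end{align*}
Summing over $p$ shows that the Riemann sums $m_p(x,\sqrt\cL)E_R$ converge in norm. Now \eqref{sum} finishes the proof.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{thm:G}]
For the control distance, $[a]_1\lesssim\sup_{|\Gamma|=1}\|X^\Gamma a\|_\infty$. So Theorem \ref{thm:general} with $s=s'=1$ gives the bounds in (1), and shows that $N=2$ suffices in (2).

Let $\delta<\rho$ and $\|m\|_{\cS^{0,1}_{\rho,\delta}}\le1$. Then Lemma \ref{lem:block} applies to $T_{R,p}$ with $s=1$, $A\sim2^{-p}$ and $b=2^pR^\delta$. With $c_{R,p}=\min\{R^{(\delta-\rho)/2},2^{-p/2}R^{1/2}\}$ it gives
\[
\|T_{R,p}\|\lesssim2^{-p}+c_{R,p},\qquad\|(1-\widetilde E_R)T_{R,p}\|\lesssim c_{R,p}.
\]
Since $\sum_pc_{R,p}\lesssim R^{(\delta-\rho)/2}\log2R$, we conclude by \eqref{sum}.
\end{proof}

\section{\texorpdfstring{$L^2$-boundedness in the case of $\cS^0_{\rho,\rho}(\LU)$}{L2-boundedness in the case of equal indices}}\label{sec:conj}

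From now on $E$ is the joint spectral measure of $(\LU)$, and $\mathcal A=(1+G)^{1/2}$. After a Fourier transform in $x''$, $U_q$ becomes $\kappa_q$ and $L_j$ becomes $H_{|\kappa|}$ acting in $x_j'$. Thus $E_R=E(\Sigma_R)$, where
\[
\Sigma_R=\{(\tau,\kappa):\ \kappa\ne0,\ \tau\in(2\N+1)^{n_1}|\kappa|,\ R^2\le1+|\tau|_1<4R^2\}.
\]

\subsection{Reduction to step symbols}
Let $\mathcal Q_R$ be the set of open cubes $Q=I_1\times\dots\times I_{n_1}\times J$ of the grid $h\Z^{n_1+n_2}$ that meet $\Sigma_R$. Here $J\subset\R^{n_2}$. These cubes avoid $\kappa=0$, and the grid hyperplanes have spectral measure zero.

\begin{lem}\label{lem:red}
To bound $m(x,\LU)$ for $m\in\cS^\sigma_{\rho,\delta}(\LU)$, it suffices to bound uniformly the finite sums $\sum_RR^\sigma T_R$, where
\[
T_R=\sum_{Q\in\mathcal Q_R}a_{R,Q}(x)E(Q)E_R
\]
and the $a_{R,Q}$ are of type $b=R^\delta$.
\end{lem}

\begin{proof}
Let $m_R=m\,\psi(R^{-2}(1+|\tau|_1))$, where $\psi\in C_c^\infty(0,\infty)$ equals $1$ on $[1,4]$. By Lemma \ref{lem:type}, $R^{-\sigma}h^{|\alpha|}\partial_\zeta^\alpha m_R(\cdot,\zeta)$ is of type $b$ for $\zeta\in Q\in\mathcal Q_R$. Write $Q=\zeta_Q+h(0,1)^{n_1+n_2}$, and apply in each coordinate the identity
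\[
F(u)=\int_0^1F(t)\,dt+\int_0^1F'(t)(t-\one_{t>u})\,dt,\qquad0<u<1 .
\]
For $\zeta\in Q\cap\Sigma_R$ we obtain
\[
m(x,\zeta)=\sum_{\alpha\in\{0,1\}^{n_1+n_2}}\int_{(0,1)^{n_1+n_2}}h^{|\alpha|}(\partial_\zeta^\alpha m_R)(x,\zeta_Q+ht)\,K_{\alpha,t}(\zeta)\,dt,\qquad|K_{\alpha,t}|\le1 .
\]
The sets $Q\cap\Sigma_R$ are disjoint, so each $K_{\alpha,t}$ is a single function on their union. Thus on $\mathcal E$ the operator $m(x,\LU)$ is a finite sum of averages of operators $\sum_RR^\sigma T_R$, each composed with a contraction $K_{\alpha,t}(\LU)$.
\end{proof}

\subsection{Almost orthogonality}
Given $v>0$, a \emph{cell} is a set $B=B_1\times\dots\times B_{n_1}\times B''$ that meets $\Sigma_R$, where
\[
B_j=[(k_j-1)^2b^2,k_j^2b^2),\qquad B''=v(l+[0,1)^{n_2}),
\]
with integers $k_j\ge1$ and $l\in\Z^{n_2}$. Note that $k_jb\le3R$, so $|B_j|\le6Rb$. For $0<r<\infty$ put
\[
\omega(Q,B)=\sup_{\kappa\in J}\prod_j\min\{1,\nu_{|\kappa|}(I_j\cap B_j)\}.
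\]
For $r=\infty$ put $\omega(Q,B)=1$.

\begin{lem}\label{lem:AO}
Let $\mathcal Q\subset\mathcal Q_R$. Let $a_Q$, $Q\in\mathcal Q$, be of type $b$ and supported in the set where $b^{-1}+|x'|\ge b/(2v)$ and $|x'|\le2r$. Put
\[
T=\sum_{Q\in\mathcal Q}a_QE(Q)E_R,\qquad M=\sup_B\sum_{Q\in\mathcal Q,\ Q\cap B\ne\emptyset}\omega(Q,B).
\]
Then $\|T\|^2\lesssim M$ and $\|(1-\widetilde E_R)T\|^2\lesssim(b/R)M$.
\end{lem}

\begin{proof}
To each cell we attach the weight
\[
w_B(\zeta)=\prod_j\Big(i+\frac{\tau_j-k_j^2b^2}{k_jb^2}\Big)\prod_q\Big(i+\frac{\kappa_q}v-l_q\Big).
\]
Since $|\tau_j-k_j^2b^2|/(k_jb^2)\ge|\sqrt{\tau_j}/b-k_j|$, we have $\sum_B|w_B(\zeta)|^{-2}\lesssim1$. If $(1+|\tau|_1)^{1/2}\notin[R/2,4R]$, then each cell has an index $j$ with $1+|\sqrt{\tau_j}/b-k_j|\gtrsim R/b$. The sum is then $O(b/R)$. Apply the Cauchy--Schwarz inequality in the spectral representation to $Tf=\sum_BTE(B)f$. Both claims are reduced to
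\begin{equation}\label{weighted}
\|w_B(\LU)TE(B)f\|^2\lesssim M\|E(B)f\|^2 .
\end{equation}

Let $A_j$ and $A_q''$ be the factors of $w_B(\LU)$, and let $\mathcal X_j=\{X_j,X_{j,1},\dots,X_{j,n_2}\}$. By the Leibniz rule,
\begin{align*}
A_j(ag)&=a\,A_jg-2\sum_{X\in\mathcal X_j}\frac{Xa}b\,\frac{Xg}{k_jb}+\frac{L_ja}{k_jb^2}\,g,\\
A_q''(ag)&=a\,A_q''g+v^{-1}(U_qa)\,g .
\end{align*}
Fields in different sets $\mathcal X_j$ commute with each other, and all fields commute with $\boldsymbol U$. So $w_B(\LU)(a_Qg)$ is a sum of $O(1)$ terms $a'D_1\cdots D_{n_1}D''g$. Here $D_j$ is $1$, $A_j$ or $(k_jb)^{-1}X$ with $X\in\mathcal X_j$, and $D''$ is a product of some of the $A_q''$. By \eqref{type} and the support condition, each field applied to $a_Q$ costs $O(b)$ and each $U_q$ costs $O(v)$. Hence $|a'|\lesssim\one_{|x'|\le2r}$.

We use this with $g=E(Q\cap B)E_Rf$. The computation is legitimate, since $L_j$ and $U_q$ have their maximal domains and all the terms lie in $L^2$. The symbols of $A_j$ and $A_q''$ are bounded on $B$. For fixed $\kappa$, the operator $D_1\cdots D_{n_1}E(Q\cap B)$ is a tensor product of operators acting in the separate variables $x_j'$. Thus Lemma \ref{lem:nu}, with $\eta=k_jb$ in the $j$-th factor, gives
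\[
\|w_B(\LU)(a_Qg)\|\lesssim\omega(Q,B)^{1/2}\|E(Q\cap B)f\| .
\]
Summing over $Q$ by the Cauchy--Schwarz inequality proves \eqref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Here $\delta=\rho$, so $b^2\le h=Rb$. Lemma \ref{lem:AO} applies to $T_R$ with $v=h$ and $r=\infty$, and each cell meets $O(1)$ cubes. Hence $\|T_R\|\lesssim1$ and $\|(1-\widetilde E_R)T_R\|\lesssim R^{-(1-\rho)/2}$. The theorem follows from \eqref{sum} and Lemma \ref{lem:red}.
\end{proof}

\section{\texorpdfstring{$L^2$-boundedness in the case of $\cS^\sigma_{\rho,\delta}(\LU)$}{L2-boundedness in the general case}}\label{sec:upper}

We prove the positive part of Theorem \ref{thm:joint}. Note that $R^{\sigma_c}=P^{-\gamma/2}$, and that each $B_j$ meets $O(1+Rb/h)=O(P^\theta)$ intervals $I_j$.

If $\theta\le\frac12$, then $b^2\le h$. Lemma \ref{lem:AO} applies with $v=h$ and $r=\infty$, and $M\lesssim P^{\gamma_1}$. So \eqref{sum} gives boundedness for $\sigma<\sigma_c$, and for $\sigma=\sigma_c$ if $\delta<1$. The remaining endpoint is case (a). For the rest of this section let $\theta>\frac12$, so that $\rho<1$.

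\subsection{Decomposition in \texorpdfstring{$x'$ and $\kappa$}{space and frequency}}
For $Q\in\mathcal Q_R$, let $Z(Q)$ be the least $Z\in\{1,2,4,\dots\}$ with $J\subset[-Zh,Zh]^{n_2}$. Then $Z(Q)\lesssim P$. If $Z(Q)=Z\ge2$, then $|\kappa|\sim Zh$ on $J$. Let $T_{R,Z}$ be the part of $T_R$ with $Z(Q)=Z$. By \eqref{nu}, for $I=((i-1)h,ih)$ and $\lambda\lesssim Zh$,
\begin{equation}\label{nuI}
\nu_\lambda(I)\lesssim rZ\sqrt{h/i}\sim rZ\big(\sqrt{ih}-\sqrt{(i-1)h}\big).
\end{equation}

Let $V$ run over the powers of $2$ in $[1,V_1]$, and put $r_V=b/(Vh)\ge1/b$. Fix a smooth $\chi$ equal to $1$ for $|x'|\le1$ and to $0$ for $|x'|\ge2$. Write $1=\chi_0+\sum_V\chi_V$, where
\[
\chi_0=1-\chi(x'/r_1),\qquad\chi_V=\chi(x'/r_V)-\chi(2x'/r_V),
\]
except that the last term is omitted for the largest $V$. Multiplication by these cut-offs preserves type $b$. Lemma \ref{lem:AO} applies to $\chi_0T_R$ with $v=h$, $r=\infty$ and $M\lesssim P^{\gamma_1}$. It applies to $\chi_VT_{R,Z}$ with $v=Vh$ and $r=r_V$.

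\begin{lem}\label{lem:M}
For $\chi_VT_{R,Z}$, the quantity $M$ of Lemma \ref{lem:AO} is at most a constant times
\[
M(V,Z)=\min\{V,Z\}^{n_2}\min\Big\{P^{n_1\theta},\ \Big(\frac{V_1}V\Big)^{n_1}Z^{n_1},\ \Big(\frac{V_1}V\Big)^{n_1}\frac PZ\Big\}.
\]
\end{lem}

\begin{proof}
Fix a cell $B$. There are $O(\min\{V,Z\}^{n_2})$ relevant cubes $J$ meeting $B''$. Fix one of them. We estimate the sum of $\omega(Q,B)$ over $I_1,\dots,I_{n_1}$ in three ways, using $rb=V_1/V\ge1$ and $\sqrt h\le b$.

First, the sum has $O(P^{n_1\theta})$ terms, each at most $1$.

Second, the right side of \eqref{nuI} telescopes. Its sum over the intervals $I$ meeting $B_j$ is at most $rZ(b+2\sqrt h)\le3rbZ$. This gives the second bound, which implies the third if $Z=1$.

Third, let $Z\ge2$. On $J$, $|\kappa|\sim Zh$ ranges over an interval of length $O(h)$. Choose $O(P/Z)$ points $\lambda$ in this interval so that each $|\kappa|$ is within $hZ/P$ of one of them. If $(2\mu+1)|\kappa|\in B_j$, then $2\mu+1\lesssim P/Z$. So replacing $|\kappa|$ by the nearest $\lambda$ moves this atom by $O(h)$ and changes its mass by a bounded factor. Let a star denote the $Ch$-neighbourhood in $[0,\infty)$. Then
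\[
\omega(Q,B)\lesssim\sum_\lambda\prod_j\nu_\lambda\big((I_j\cap B_j)^*\big).
\]
As $I_j$ varies, these sets have bounded overlap and lie in $B_j^*$. By \eqref{nu}, $\nu_\lambda(B_j^*)\lesssim r(b+\sqrt h)+1\lesssim rb$. This gives the third bound.
\end{proof}

\subsection{Summation}
The supports of the $\chi_V$ have bounded overlap, and the $T_{R,Z}$ act on mutually orthogonal subspaces. Hence $\|\sum_V\chi_VT_R\|$ is controlled by the norm on $\ell^2$ of the matrix $\mathbf M=(M(V,Z)^{1/2})$. This matrix has $O(\log^22R)$ entries. We shall use the inequality $\min\{Z^{n_1},P/Z\}\le P^{\theta_0}\Delta(Z/Z_0)$.

\smallskip\noindent\textbf{Case 1: $n_2\le n_1$.} Put $y=V/V_0$. Since $V_1^{n_1}P^{\theta_0}=P^{n_1\theta}V_0^{n_1}$,
\[
M(V,Z)\le P^{\gamma_2}y^{n_2}\min\{1,\ y^{-n_1}\Delta(Z/Z_0)\}\le P^{\gamma_2}.
\]
If $n_2<n_1$, use $\min\{1,w\}\le w^p$ with $p=(n_2\pm\frac12)/n_1$. This gives
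\[
M(V,Z)\le P^{\gamma_2}\Delta(y)^{1/2}\Delta(Z/Z_0)^{1/(2n_1)},
\]
and so $\|\mathbf M\|^2\lesssim P^{\gamma_2}$. If $n_2=n_1$ and $\theta<\theta_0$, then $\gamma_2<\gamma_1$, and $\|\mathbf M\|^2\lesssim P^{\gamma_2}\log^22R\lesssim P^{\gamma_1}$.

\smallskip\noindent\textbf{Case 2: $n_2>n_1$.} Since $V\le V_1$,
\[
M(V,Z)\le V_1^{n_2-1}\min\{V,Z\}^{n_1+1}V^{-n_1}\min\{Z^{n_1},P/Z\}.
\]
If $V_1\ge Z_0$, then $P^{\gamma_3}=V_1^{n_2-1}P$, and $M(V,Z)\le P^{\gamma_3}\Delta(V/Z)$. If $V_1\le Z_0$, then $P^{\gamma_3}=V_1^{n_2}P^{\theta_0}$, and $M(V,Z)\le P^{\gamma_3}(V/V_1)\Delta(Z/Z_0)$. In both cases Schur's test gives $\|\mathbf M\|^2\lesssim P^{\gamma_3}$.

\smallskip
In every case $M(V,Z)\le P^\gamma$. So Lemma \ref{lem:AO} and the triangle inequality give
\[
R^{\sigma_c}\|T_R\|\lesssim\log^22R,\qquad R^{\sigma_c}\|(1-\widetilde E_R)T_R\|\lesssim R^{-(1-\delta)/2}\log^22R .
\]
The first estimate settles $\sigma<\sigma_c$. If $\delta<1$ and we are not in case (c), we have also shown that $R^{\sigma_c}\|T_R\|\lesssim1$. Then \eqref{sum} settles $\sigma=\sigma_c$.

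\subsection{The endpoint for \texorpdfstring{$\delta=1$}{delta = 1}}
Let $\rho<\delta=1$, $n_2\ne n_1+1$ and $\sigma=\sigma_c$, so that $\theta=1$. We use only that the $a_{R,Q}$ are bounded. The point is that different $T_R$ concentrate at different distances from $\{x'=0\}$.

The number of cubes $Q\in\mathcal Q_R$ with $Z(Q)=Z$ is
\[
\mathcal N(Z)\lesssim Z^{n_2}\min\{P^{n_1},(P/Z)^{n_1+1}\}.
\]
Indeed, for each $J$ with $Z\ge2$ only $O((P/Z)^{n_1})$ multi-indices $\mu$ occur. For each of them, $(2\mu+\tilde1)|\kappa|$ traces a segment of length $O(hP/Z)$. Put $Z_*=Z_0$ if $n_2\le n_1$, and $Z_*=P$ if $n_2\ge n_1+2$. Then $\mathcal N(Z)\lesssim P^\gamma\Delta(Z/Z_*)$. In particular $R^{\sigma_c}\|T_{R,1}\|\lesssim Z_*^{-1/2}$, which is summable in $R$.

Let $Z(Q)=Z\ge2$, and let $\Omega_r=\{r\le|x'|<2r\}$ for $r\in2^\Z$. We claim that
\[
\|\one_{\Omega_r}E(Q)E_R\|^2\lesssim\Delta(rZR^\rho).
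\]
Some side $I_j=((i-1)h,ih)$ of $Q$ has $ih\gtrsim R^2$. So Lemma \ref{lem:nu} and \eqref{nuI} give the bound $rZR^\rho$. On the other hand, every $f$ in the range of $E(Q)E_R$ satisfies $(Zh)^2\||x'|f\|^2\lesssim(Gf,f)\lesssim R^2\|f\|^2$. This gives the bound $(rZR^\rho)^{-2}$, and the claim follows.

By the Cauchy--Schwarz inequality over $Q$, and since $\Delta(y)\Delta(y')\le\Delta(y'/y)$,
\[
R^{\sigma_c}\sum_{Z\ge2}\|\one_{\Omega_r}T_{R,Z}\|\lesssim\sum_Z\Delta(Z/Z_*)^{1/2}\Delta(rZR^\rho)^{1/2}\lesssim\Delta(rZ_*R^\rho)^{1/4}.
\]
Now $Z_*R^\rho$ is a fixed positive power of $R$. So the right side is a matrix in $(r,R)$ with bounded row and column sums. The sets $\Omega_r$ are disjoint and the projections $E_R$ are orthogonal. Schur's test therefore bounds $\sum_RR^{\sigma_c}(T_R-T_{R,1})$. This completes the proof of the positive part of Theorem \ref{thm:joint}.

\section{Sharpness of the results}\label{sec:sharp}

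For $f\in\mathcal E$ and $g\in C_c$, the map $m\mapsto(m(x,\LU)f,g)$ is continuous on each symbol space, and likewise for $\sqrt G$. By the uniform boundedness principle, it suffices to find a bounded family of symbols whose operator norms are unbounded.

We call unit vectors $f^\epsilon$ a \emph{quasimode} at $z=(\tau,\kappa)$ if $(L_j-\tau_j)f^\epsilon\to0$ and $(U_q-\kappa_q)f^\epsilon\to0$ as $\epsilon\to0$, for all $j$ and $q$. Their spectral measures then concentrate at $z$. Hence $F(\LU)f^\epsilon=F(z)f^\epsilon+o(1)$ for bounded continuous $F$, and quasimodes at distinct points are asymptotically orthogonal.

The letter $\varphi$ denotes a smooth function, on the appropriate Euclidean space, with $\varphi(0)=1$ and support in the ball of radius $\frac18$.

\subsection{Plane waves}
For $\xi\in\R^{n_1}$ put $z(\xi)=((\xi_1^2,\dots,\xi_{n_1}^2),0)$.

\begin{lem}\label{lem:plane}
Let $\xi^k\in[0,\infty)^{n_1}$ be finitely many distinct points, let $\xi^*\in\R^{n_1}$, and let $F_k$ be bounded and continuous. Then
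\[
\Big\|\sum_ke^{i(\xi^*-\xi^k)\cdot x'}F_k(\LU)\Big\|^2\ge\sum_k|F_k(z(\xi^k))|^2 .
\]
\end{lem}

\begin{proof}
If $g\in C_c^\infty$ has norm $1$, then $g_\xi^\epsilon=e^{i\xi\cdot x'}\epsilon^{n_1/2+n_2}g(\epsilon x',\epsilon^2x'')$ is a quasimode at $z(\xi)$. The adjoint operator maps $g^\epsilon_{\xi^*}$ to $\sum_k\overline{F_k(z(\xi^k))}\,g_{\xi^k}^\epsilon+o(1)$.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem \ref{thm:G}]
For distinct $\eta_k>0$, consider the finite sum
\[
m(x,\eta)=\sum_k\alpha_ke^{i(\eta_*-\eta_k)x_1'}\varphi\big((\eta-\eta_k)/\ell_k\big).
\]
Since $G=\sum_jL_j$, Lemma \ref{lem:plane} gives $\|m(x,\sqrt G)\|^2\ge\sum_k|\alpha_k|^2$. We make four choices. In the first three the summands have disjoint supports.

(i) Take $\eta_*=R$, $\eta_k=R+kR^\rho$, $\ell_k=R^\rho$ and $\alpha_k=R^\sigma$, for $0\le k<R^{(\delta-\rho)_+}$. These symbols are bounded in $\cS^\sigma_{\rho,\delta}(\sqrt G)$, and $\sum\alpha_k^2\ge R^{2\sigma+(\delta-\rho)_+}$. So $\sigma\le-(\delta-\rho)_+/2$ is necessary.

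(ii) Add the symbols in (i), with $\delta=1$ and $\sigma=-(1-\rho)/2$, over $R=4,4^2,\dots,4^n$, but now with $\eta_*=0$. The sums are bounded in $\cS^\sigma_{\rho,1}(\sqrt G)$, and $\sum\alpha_k^2\ge n$. This completes (1). Since $[e^{-i\eta_kx_1'}]_{1/2}\lesssim R^{1/2}$, the same symbols satisfy the hypotheses of Theorem \ref{thm:general}, up to a constant, with $\sigma=0$, $\delta=\rho$ and $(s,s')=(\frac12,1)$.

(iii) For $\rho<1$, take $\eta_*=R$, $\eta_k=R+R^\rho\sqrt k$, $\ell_k=R^\rho/\sqrt k$ and $\alpha_k=1/\sqrt k$, for $1\le k\le R^{2-2\rho}$. Then $\|m\|_{\cS^{0,1}_{\rho,\rho}}\lesssim1$, while $\sum\alpha_k^2\gtrsim\log R$. So $N=1$ fails when $\delta=\rho$.

(iv) Take $\eta_*=0$. For $1\le j\le n$, use the odd multiples of $2^{-j}$ in $(2,3)$ as points $\eta_k$, with $\ell_k=2^{-j}$ and $\alpha_k=2^{-j/2}$. The part of $m$ at level $j$ is $O(2^{-j/2})$ and its $\eta$-derivative is $O(2^{j/2})$. The same holds for its $x$-derivatives. So $m$ and its $x$-derivatives are bounded and H\"older continuous of order $\frac12$ in $\eta$, uniformly in $n$. But $\sum\alpha_k^2=n/2$. This excludes both $(s,s')=(1,\frac12)$ and $N=0$.
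\end{proof}

For the joint calculus, take $\xi^*=R\tilde1$ and $\xi^k=\xi^*+R^\rho k$, where $k\in\N^{n_1}$ and $k_j<P^\theta$. Put $F_k(\zeta)=R^\sigma\varphi((\zeta-z(\xi^k))/h)$. The $F_k$ have disjoint supports and $|\xi^k-\xi^*|\lesssim b$. So the symbols in Lemma \ref{lem:plane} are bounded in $\cS^\sigma_{\rho,\delta}(\LU)$, and $R^{2\sigma}P^{\gamma_1}\lesssim1$ is necessary.

If $\rho=\delta=1$ and $\sigma=0$, use instead $\xi^*=0$ and the points $R\tilde1$ for $R=4,\dots,4^n$, with the functions $\varphi((\zeta-z(R\tilde1))/R^2)$. The squared norm is at least $n$, which proves (a).

\subsection{Separated points in the joint spectrum}

\begin{lem}\label{lem:count}
Let $P^{1-\theta_0}\le Z\le P$. There is an $h$-separated set $K$ of points $(\tau,\kappa)$, where $\tau=(2\mu+\tilde1)|\kappa|$ with all $\mu_j$ even, such that
\[
R^2\le\tau_j\le15R^2,\qquad Zh\le|\kappa|\le3Zh,\qquad\#K\gtrsim Z^{n_2}(P/Z)^{n_1+1}.
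\]
\end{lem}

\begin{proof}
Rescale so that $h=1$, and put $Y=P/Z$. Then $1\le Y\le Z^{n_1}$. The set $\mathcal P=(4\N+1)^{n_1}\cap[Y,5Y]^{n_1}$ has $\sim Y^{n_1}$ elements. Let $C_1=10\sqrt{n_1}$, and let $c\in(0,1)$ be small. Call $\mathbf n\in\mathcal P$ \emph{bad} if some $w\in\Z^{n_1}\setminus\{0\}$ satisfies
\[
|w|\le C_1cY/Z,\qquad\dist(\mathbf n,\R w)\le C_1Y/(Z|w|).
\]
Each of these tubes has radius at least $1$. So the number of bad points is at most a constant times
\[
\sum_{0<|w|\le C_1cY/Z}Y\Big(\frac Y{Z|w|}\Big)^{n_1-1}\lesssim c\,Y^{n_1+1}Z^{-n_1}\le c\,Y^{n_1}.
\]
Fix $c$ so that at most half of the points of $\mathcal P$ are bad.

Choose a $3$-separated set of $\gtrsim Z^{n_2}$ points $\kappa^0$ with $Z\le|\kappa^0|\le2Z$. Let $K$ consist of the points $(t\mathbf n,t\kappa^0/|\kappa^0|)$, where $\mathbf n\in\mathcal P$ is not bad and $t=|\kappa^0|+i/Y$ with an integer $0\le i\le cY$. Only the separation needs proof.

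Points with different $\kappa^0$ are $1$-separated in $\kappa$. Points with the same $\kappa^0$ and the same $\mathbf n$ are $1$-separated in $\tau$. Suppose that $|t\mathbf n-t'\mathbf n'|<1$, with the same $\kappa^0$ and with $w=\mathbf n'-\mathbf n\ne0$. Put $s=(t-t')/t'$. Then $|s|\le c/Z$ and $|w-s\mathbf n|<1/Z\le1$. Since $|w|\ge4$, we get $|w|\le2|s||\mathbf n|\le C_1cY/Z$. Also $|\mathbf n-w/s|\le1/(Z|s|)\le C_1Y/(Z|w|)$. So $\mathbf n$ is bad, a contradiction.
\end{proof}

\subsection{Hermite waves}
Let $\theta\ge\frac12$. Call a pair $(V,Z)$ of real numbers \emph{admissible} if
\[
1\le V\le V_1,\qquad\max\{V,Z_0\}\le Z\le VP^{1-\theta}.
\]
Then $Z\le P$, and $r=b/(Vh)$ satisfies $1/b\le r\le R/(Zh)$. We shall construct symbols, bounded in $\cS^\sigma_{\rho,\delta}(\LU)$ uniformly in $R,V,Z$, such that
\begin{equation}\label{lower}
\|m(x,\LU)\|^2\gtrsim R^{2\sigma}\,V^{n_2}(V_1/V)^{n_1}P/Z .
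\end{equation}

\noindent\textbf{Step 1: the phases.} Take $K$ from Lemma \ref{lem:count}. For $z=(\tau,\kappa)\in K$, let $\Phi_z=\Phi_\mu^{|\kappa|}$ be the corresponding Hermite function, and put
\[
S_z(x')=\sum_j\int_0^{x_j'}(\tau_j-|\kappa|^2y^2)^{1/2}dy,\qquad\Psi_z(x)=S_z(x')+\kappa\cdot x''.
\]
Fix $0\le\beta\in C_c^\infty(1,2)$ equal to $1$ on $[\frac54,\frac74]$. Let $\beta_r(x')=\prod_j\beta(x_j'/(c_0r))$, where $c_0$ is a small constant. In each coordinate, Lemma \ref{lem:WKB} gives
\[
\operatorname{Re}\int\beta\Big(\frac y{c_0r}\Big)e^{-iS}u\,dy=u(0)\int\beta\Big(\frac y{c_0r}\Big)\big(\cos^2S+O(c_0^2)\big)dy .
\]
The mean of $\cos^2S$ over $c_0r[\frac54,\frac74]$ is bounded below by an absolute constant. Indeed, if $c_0r\sqrt{\tau_j}\le\frac12$, then $|S|\le1$ there. Otherwise $\frac12\sqrt{\tau_j}\le S'\le\sqrt{\tau_j}$, and $S$ sweeps an interval of length at least $\frac18$.

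Fix $c_0$ small. Since $u(0)^2\sim Zh/R$, there are unimodular constants $c_z$ such that $g_z=c_z\beta_re^{-iS_z}\Phi_z$ has a positive integral, with
\begin{equation}\label{mean}
r^{-n_1/2}\int g_z\,dx'\gtrsim(rZh/R)^{n_1/2}.
\end{equation}

\noindent\textbf{Step 2: the symbol.} Divide the spectral space into boxes $B$ of side $Rb$ in each $\tau_j$, and of side $Vh=b/r$ in each $\kappa_q$. The number $n_B$ of boxes meeting $K$ is $O((R/b)^{n_1}(Z/V)^{n_2})$. In each of them choose $z_B\in K\cap B$ and a sign $\pm_B$. Put
\[
a_z=\pm_B\,c_z\beta_re^{i(\Psi_{z_B}-\Psi_z)}\quad(z\in K\cap B),\qquad m(x,\zeta)=R^\sigma\sum_{z\in K}a_z(x)\varphi\Big(\frac{\zeta-z}h\Big).
\]
We check that $a_z$ is of type $b$. Each $x''$-derivative costs $O(b/r)$, and $b^{-1}+|x'|\lesssim r$ on the support. Each derivative of $\beta_r$ costs $O(1/r)=O(b)$. Finally, $\partial_{x_j'}(S_{z_B}-S_z)$ depends only on $x_j'$ and is holomorphic in the disc of radius $4c_0r$. As a difference of two square roots, it is bounded there by $CR^{-1}(Rb+r^2\cdot Zh\cdot b/r)\lesssim b$. By Cauchy's estimates its $k$-th derivative is $O(b^{k+1})$ on the support. The summands of $m$ have disjoint supports, so these symbols are bounded in $\cS^\sigma_{\rho,\delta}(\LU)$.

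\smallskip\noindent\textbf{Step 3: the test function.} Let $\psi_\epsilon=\epsilon^{n_2/2}\psi(\epsilon x'')$, with $\psi\in C_c^\infty$ of norm $1$. Then $f_z^\epsilon=\Phi_z(x')e^{i\kappa\cdot x''}\psi_\epsilon(x'')$ is a quasimode at $z$. So $f^\epsilon=\sum_{z\in K}f_z^\epsilon$ satisfies $\|f^\epsilon\|^2\to\#K$, and
\[
m(x,\LU)f^\epsilon=R^\sigma\sum_B\pm_BF_B+o(1),\qquad F_B=e^{i\Psi_{z_B}}\psi_\epsilon\sum_{z\in K\cap B}g_z .
\]
The error is uniform over the finitely many choices of signs. The $g_z$ are supported in one cube of side $O(r)$. So \eqref{mean} gives $\|F_B\|\gtrsim\#(K\cap B)\,(rZh/R)^{n_1/2}$. Averaging over the signs, we find a choice for which
\[
\Big\|\sum_B\pm_BF_B\Big\|^2\ge\sum_B\|F_B\|^2\gtrsim(rZh/R)^{n_1}\frac{(\#K)^2}{n_B}\gtrsim\#K\cdot V^{n_2}(rb)^{n_1}\frac PZ .
\]
Since $rb=V_1/V$, this proves \eqref{lower}.

\begin{proof}[Proof of the negative part of Theorem \ref{thm:joint}]
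We have already shown that $R^{2\sigma}P^{\gamma_1}\lesssim1$ is necessary, and we have proved (a). If $\gamma_2>\gamma_1$, then $\theta>\theta_0$ and $(V_0,Z_0)$ is admissible. The right side of \eqref{lower} is then $R^{2\sigma}P^{\gamma_2}$. If $\gamma_3>\gamma_1$, then $\theta>\frac12$ and $(V_1,\max\{V_1,Z_0\})$ is admissible. The right side is then $R^{2\sigma}P^{\gamma_3}$. Hence $\sigma\le\sigma_c$ is necessary. Now let $\sigma=\sigma_c$.

\emph{Case} (c). Here $\gamma=\gamma_2$. Take $Z=Z_0$, and all $V=2^kV_0$, $k\in\N$, with $V\le\min\{V_1,Z_0\}$. These pairs are admissible. There are $\gtrsim\log R$ of them, because $\frac12<\theta<1$. Since $n_1=n_2$, the right side of \eqref{lower} equals $1$ for each. The set $K$ and the function $f^\epsilon$ do not depend on $V$, while the $\beta_r$ have disjoint supports. So the sum of these symbols is still bounded in the class, and its squared operator norm is $\gtrsim\log R$.

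\emph{Case} (b). Here $b=R$ and $\gamma=n_2$. Fix a small $r>0$ and take $V=Z=R^{-\rho}/r$. This pair is admissible when $R^c\le1/r\le R$, where $c=\rho+(1-\rho)/(n_1+1)<1$. The number $n$ of powers $R$ of $8$ in this range tends to infinity as $r\to0$. For each of them $rZh=R$, and the set $K=K_R$ has $\#K_R\gtrsim P^{n_2}=R^{-2\sigma_c}$.

In Step 2 take $a_z=c_z\beta_re^{-i\Psi_z}$ instead. This function is of type $b$, because now $|\kappa|\lesssim b/r$ and the square roots are $O(b)$. The symbols for different $R$ have disjoint supports in $\tau$, so their sum $m$ is bounded in the class. Apply $m(x,\LU)$ to $\sum_R(\#K_R)^{-1/2}\sum_{z\in K_R}f_z^\epsilon$, whose norm tends to $\sqrt n$. The result is
\[
\psi_\epsilon\sum_RR^{\sigma_c}(\#K_R)^{-1/2}\sum_{z\in K_R}g_z+o(1).
\]
All the $g_z$ are supported in the same cube. By \eqref{mean}, the main term has norm $\gtrsim\sum_RR^{\sigma_c}(\#K_R)^{1/2}\gtrsim n$. So the operator norm is $\gtrsim\sqrt n$.
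\end{proof}

\begin{rem}
Theorem \ref{thm:conj} remains true if each $\kappa$-derivative gains only the factor $(1+|\tau|+|\kappa|)^{-\rho}$. One uses boxes of side $b^2$ in $\kappa$ in Lemma \ref{lem:red}, and takes $v=b^2$.

This exponent cannot be replaced by any $\rho'\in[0,\rho)$. Let $|\kappa^0|=R^2$ and $\ell=R^{2\rho'}$. Let $\phi\in C_c^\infty((0,\infty)^{n_1})$ equal $1$ on $[\frac12,2]^{n_1}$, and put
\[
m=\chi(bx')\,\phi(\tau/R^2)\sum_{l\in\ell\Z^{n_2},\ |l|\le b^2}e^{-il\cdot x''}\varphi\big((\kappa-\kappa^0-l)/\ell\big).
\]
For large $R$ these symbols satisfy the weakened estimates uniformly. Test them on $\sum_l\Phi_0^{|\kappa^0+l|}(x')e^{i(\kappa^0+l)\cdot x''}\psi_\epsilon(x'')$. The Gaussians are positive, and comparable to $R^{n_1/2}$ for $|x'|\le1/R$. So the operator norm is $\gtrsim R^{n_2(\rho-\rho')}$. These symbols vanish near $\kappa=0$. Thus the relaxation proposed in \cite[Remark 1.11]{BG}, with no gain from $\kappa$-derivatives, is valid only for $\rho=0$.
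\end{rem}

\end{document}
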